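# Non-dissipative MHD of rotating compact stars with spectral methods: a conservative algorithm and its convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral algorithm is constructed for nonlinear, ideal, general relativistic magnetohydrodynamics in the anelastic approximation. It covers the whole interior of a star, allows rapid rotation and strong fields, and uses no viscosity, resistivity or filter. The divergence constraints hold identically. At every resolution, the semi-discrete equations conserve energy and angular momentum exactly and can be solved for all time. We prove that the continuous problem has a unique local solution, and that the algorithm converges to it at the optimal rate $N^{-s}$, where $N$ is the polynomial degree and $s$ the regularity of the data. The proof includes numerical quadrature and explicit time steps of order $1/N$. No simulations are reported.

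## 1 Introduction and motivation

The winding of a magnetic field inside a neutron star, and the instabilities of that field, develop over many rotation periods. A numerical method must not lose energy or angular momentum on such timescales, since these two quantities limit the field that can be generated.

With this aim, Bonazzola, Villain & Bejger (2006, hereafter BVB) designed a spectral magnetohydrodynamics (MHD) algorithm based on the relativistic anelastic approximation of Villain & Bonazzola (2002). It assumes slow rotation and a conformally flat metric, and it needs artificial dissipation for nonlinear problems. Its divergence error lies between $10^{-11}$ and $10^{-5}$. Energy conservation was checked, to about $10^{-5}$, on a linear, axisymmetric, Newtonian problem.

Later work has followed three lines.

- **Codes.** Cerdá-Durán et al. (2009) used an anelastic approximation in relativistic magnetar simulations. Newtonian spectral methods for the full sphere were developed by Mininni & Montgomery (2006) and Vasil et al. (2019), among others.
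- **Conservative schemes.** For Newtonian incompressible MHD, Hu et al. (2021) and Gawlik & Gay-Balmaz (2022) found finite elements that conserve the energy and both helicities. The error analysis of Beirão da Veiga et al. (2024) concerns the viscous and resistive equations. The estimates of Beirão da Veiga et al. (2026) and Yu (2026) remain useful at small diffusivities, but rely on stabilizing terms.
- **Spectral convergence.** For periodic quasilinear systems, see Bardos & Tadmor (2015) and Duchêne & Marstrander (2025). The latter treat symmetrizable systems either with a smooth filter or under additional structural assumptions.

We know of no spectral scheme for nonlinear relativistic MHD that is exactly conservative and proved to converge. We give one here. The induction equation is projected with a velocity-dependent weight, which conserves the relativistic energy. The quadrature grid rotates with the star, which conserves angular momentum. Finally, the magnetic field is given a higher degree than the velocity. This device resembles the de-aliasing rule of Orszag (1971), and it controls the non-symmetric term that exact conservation introduces.

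The equations are set up in Sect. 2 and the algorithm in Sect. 3. Section 4 treats conservation and long-time bounds, and Sect. 5 proves convergence. The limits of the results are discussed in Sect. 6.

## 2 Physical setting and equations of motion

Like BVB, we freeze the metric and filter out sound waves. Our hypotheses are as follows.

- The metric $g$ is smooth, stationary and axisymmetric, with spacelike slices $t=\text{const}$. The fluid region can be mapped onto the closed unit ball $\mathbb B$ so that the axial Killing field is $\xi=e_z\times x$.
- The energy density $\rho(n)$ is a smooth function of the baryon density $n>0$. It satisfies $\rho'>0$, $0\le c_s^2:=n\rho''/\rho'\le1$, and $\rho'/n\to\infty$ as $n\to0$. This includes polytropes with rest mass and the bag model.
- The coordinate velocity $v$ and the field $B^i=\frac12\epsilon^{ijk}F_{jk}$ are tangent to the surface.

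Put $u=\partial_t+v$ and $\alpha=\sqrt{-g(u,u)}$. A state is *admissible* if $u$ is timelike. The anelastic approximation prescribes the conserved density $D=\sqrt{-g}\,n/\alpha$ as a function of $x$ alone. It therefore gives $\operatorname{div}(Dv)=0$, which is the constraint of BVB. We take $D$ smooth, axisymmetric and positive up to the surface.

We use coordinates in which $D$ is constant, following Moser (1965). Let $\bar D$ be the mean of $D$, and solve $\Delta\phi=D-\bar D$ with Neumann conditions. The flow of $\nabla\phi/((1-\lambda)D+\lambda\bar D)$, for $0\le\lambda\le1$, carries $D$ to $\bar D$ and commutes with axial rotations. After rescaling $n$ we have $D=1$. Both $v$ and $B$ are then divergence-free and tangent to the surface, and we call such fields *solenoidal*.

The Lagrangian density of ideal MHD, $-\sqrt{-g}\,(\rho+\frac14F_{\mu\nu}F^{\mu\nu})$, becomes

$$
\ell(x,v,B)=-\sqrt{-g}\,\rho\Big(\frac{\alpha}{\sqrt{-g}}\Big)-\frac12B\cdot aB,\qquad
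B\cdot aB=\frac{\alpha^2g(B,B)+g(u,B)^2}{\sqrt{-g}} .
\tag{1}
$$

Dots denote Euclidean products. The symmetric matrix $a(x,v)$ is positive definite, and $\ell_B=-aB$. Set $m=\ell_v$, $\mu=\ell_{vv}$ and $c_{ij}=\partial^2\ell/\partial v^i\partial B^j$. Differentiation gives

$$
w\cdot\mu w=\frac{\rho'}{\alpha}\Big[g(w,w)+(1-c_s^2)\frac{g(u,w)^2}{\alpha^2}\Big]+\frac{g(w,w)g(B,B)-g(w,B)^2}{\sqrt{-g}} .
\tag{2}
$$

Thus $\mu$ is positive definite, and both parts of $\ell$ are convex in $v$.

Write $D_w=w\cdot\nabla$ and $[v,w]=D_vw-D_wv$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the product and norm of $L^2(\mathbb B)$. A solenoidal displacement $w$ induces $\delta v=\partial_tw+[v,w]$ and $\delta B=[B,w]$. Stationarity of the action and flux freezing give

$$
\langle\partial_tm,w\rangle=\langle m,[v,w]\rangle+\langle\ell_B,[B,w]\rangle\quad\text{for all solenoidal }w,\qquad \partial_tB+[v,B]=0 .
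\tag{3}
$$

These are the relativistic MHD equations, with frame dragging and the Poynting momentum retained, and with the gradient force acting as a Lagrange multiplier. This way of imposing a sound-proof constraint is known in Newtonian theory (Vasil et al. 2013; Cotter & Holm 2014).

Axisymmetry implies, for any admissible solenoidal $(v,B)$,

$$
\langle m,[v,\xi]\rangle+\langle\ell_B,[B,\xi]\rangle=-\int D_\xi\big(\ell(x,v(x),B(x))\big)=0 .
\tag{4}
$$

Choosing $w=v,\xi,B$ in (3) shows that the energy $E=\int(v\cdot m-\ell)$, the angular momentum $J=\langle m,\xi\rangle$ and the cross helicity $\langle m,B\rangle$ are conserved.

Let $\mathbb P$ be the orthogonal projector onto solenoidal fields, and let $\mathcal CB$ be $\mathbb P$ applied to any vector potential of $B$. The operator $\mathcal C$ is bounded and symmetric. The magnetic helicity $\langle\mathcal CB,B\rangle$ is also conserved, since its derivative is $2\langle v\times B,B\rangle=0$.

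## 3 The method

### 3.1 The co-rotating frame

For a field $w$, set

$$
\Omega(w)=\frac{\langle w,\xi\rangle}{\langle\xi,\xi\rangle},\qquad w'=w-\Omega(w)\xi .
$$

We view the fields in a frame turned about the axis by the angle $\theta(t)$, where $\dot\theta=\Omega(v)$. This adds $\Omega(v)[\xi,\cdot]$ to each time derivative. By (4), $w$ may also be replaced by $w'$ on the right of the momentum equation. Hence (3) is equivalent to

$$
\langle\partial_tm,w\rangle=\langle m,[v',w']\rangle+\langle\ell_B,[B,w']\rangle,\qquad \partial_tB+[v',B]=0 .
\tag{5}
$$

From now on $U=(v,B)$ denotes the fields in this frame.

### 3.2 Angular potentials and the discrete equations

Let $V_K$ be the space of solenoidal polynomial fields of degree at most $K$. It is spanned by the usual toroidal and poloidal fields

$$
\operatorname{curl}\big(x\,r^{l+2k}Y_{lm}\big),\quad l+2k\le K,\qquad
\operatorname{curl}\operatorname{curl}\big(x\,(1-r^2)r^{l+2k}Y_{lm}\big),\quad l+2k<K,
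$$

with $l\ge1$. These fields are regular at the origin and on the axis.

Fix $\kappa>1$, for instance $3/2$, and put $M=\lceil\kappa N\rceil$ and $\mathcal V=V_N\times V_M$. Let $Q$ be a quadrature rule on $\mathbb B$ with positive weights that is exact up to degree $4M$. A product Gauss rule with $O(N^3)$ nodes will do.

The algorithm seeks $(v,B)\in\mathcal V$ such that

$$
\begin{aligned}
Q\big((\mu\dot v+c\dot B)\cdot w\big)&=Q\big(m\cdot[v',w']+\ell_B\cdot[B,w']\big)&&\text{for all }w\in V_N,\\
Q\big(a(\dot B+[v',B])\cdot b\big)&=0&&\text{for all }b\in V_M,
\end{aligned}
\tag{6}
$$

together with $\dot\theta=\Omega(v)$. One solves first for $\dot B$ and then for $\dot v$. If the state is admissible at the nodes, both linear systems are symmetric and positive definite. In an orthonormal basis, their condition numbers are bounded by the ratios of the extreme nodal eigenvalues of $a$ and $\mu$. We write (6) as $\dot U=F_Q(U)$.

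## 4 Non-dissipative MHD

The constraints and boundary conditions hold by construction. To obtain bounds for all time, suppose that $u_0=\partial_t+v_0$, with $v_0=\Omega_0\xi$, is timelike throughout the star for some constant $\Omega_0$. This is true in the spacetime of any rigidly rotating star. Define the energy in excess of rigid rotation,

$$
\mathcal E=Q\big((v-v_0)\cdot m-\ell(x,v,B)+\ell(x,v_0,0)\big).
$$

**Theorem 1.** *For every $N\ge1$ and all data in $\mathcal V$ that are admissible at the nodes, (6) has a unique solution for all time, and it stays admissible at the nodes. The quantities $E_Q=Q(v\cdot m-\ell)$, $J_Q=Q(m\cdot\xi)$ and $\mathcal E$ are constant. Moreover,*

$$
\tfrac12Q\big(B\cdot a(x,v_0)B\big)\le\mathcal E,\qquad \|v-v_0\|^2+\|B\|^2\le C\mathcal E ,
\tag{7}
$$

*where $C$ is independent of $N$, of $t$ and of the data.*

*Proof.* We have $\partial_tm=\mu\dot v+c\dot B$ and $\xi'=0$, so the choice $w=\xi$ gives $\dot J_Q=0$. The choices $w=v$ and $b=B$ give

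$$
\dot E_Q=Q(v\cdot\partial_tm-\ell_B\cdot\dot B)=Q\big(aB\cdot(\dot B+[v',B])\big)=0 .
$$

Hence $\mathcal E=E_Q-\Omega_0J_Q+\text{const}$ is conserved.

Split the integrand of $\mathcal E$ into magnetic and fluid parts. By convexity in $v$, the magnetic part is at least $\frac12B\cdot a(x,v_0)B$. The fluid part is at least a constant times $|v-v_0|^2$, by (2) and because $\rho'/\alpha$ has a positive lower bound. Since $Q$ integrates squares of elements of $\mathcal V$ exactly, (7) follows.

Explicitly, the fluid part equals

$$
\frac{\rho'}{\alpha}\,|g(u,u_0)|-\sqrt{-g}\,(n\rho'-\rho)+\ell(x,v_0,0).
$$

The pressure $n\rho'-\rho$ is nondecreasing in $n$, hence bounded above, and $|g(u,u_0)|$ is bounded away from zero. So this expression tends to $+\infty$ as $\alpha\to0$. The nodal values therefore remain in a compact set of admissible states, and the solution of (6) continues for all time. ∎

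This applies to the winding problem discussed by BVB, without axisymmetry of the flow and without discarding poloidal motions. However long the computation lasts, the field can draw no more than the initial excess energy. In particular, the scheme cannot make a rigidly rotating, unmagnetized star unstable in $L^2$.

## 5 Stability and convergence

Conservation alone does not show that the computed solution is accurate. We now estimate its error.

### 5.1 Polynomial norms on the ball

Let $P_k$ be the $L^2$ projector onto polynomials of degree at most $k$. Put

$$
f_k=(P_k-P_{k-1})f,\qquad \Lambda f=\sum_k(k+1)f_k,\qquad \|f\|_\sigma=\|\Lambda^\sigma f\| .
$$

Denote by $X^\sigma$ the corresponding space, for integer $\sigma\ge0$. We need three facts.

**Sobolev estimates.** The projection of the sphere $S^4\subset\mathbb R^3\times\mathbb R^2$ onto $\mathbb B$ carries the surface measure to a multiple of $dx$. It lifts $f_k$ to a spherical harmonic of degree $k$ (Dunkl & Xu 2014). Thus $X^\sigma$ is the space $H^\sigma(S^4)$ restricted to functions of $x$, and it contains $H^\sigma(\mathbb B)$.

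The addition theorem on $S^4$ gives $\|f_k\|_\infty\lesssim(k+1)^{3/2}\|f_k\|$. Kellogg's (1928) inequality gives $\|\nabla f_k\|_\infty\le k^2\|f_k\|_\infty$. Consequently,

$$
\|f\|_{C^1}\lesssim\|f\|_5,\qquad \|f-P_kf\|_\infty\lesssim k^{2-\sigma}\|f\|_\sigma\quad(\sigma\ge3).
\tag{8}
$$

For smooth $\Phi$ we also have the Moser estimate $\|\Phi(\cdot,U)\|_\sigma\le C(\|U\|_\infty)(1+\|U\|_\sigma)$ (Taylor 2011, Ch. 13).

**The projector $\mathbb P$ commutes with every $P_k$.** This is known from the theory of inertial modes (Backus & Rieutord 2017; Colin de Verdière & Vidal 2023). Indeed, for a polynomial field $w$ of degree $k$, the Neumann problem $\Delta\phi=\operatorname{div}w$, $\partial_r\phi=w_r$, has a polynomial solution of degree at most $k+1$. So $\mathbb P$ does not raise degrees, and it is self-adjoint. It follows that the projector onto $V_K$ is $\Pi_K=\mathbb PP_K$. We write $\Pi$ for the projector onto $\mathcal V$.

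**Tangent derivatives cost one degree.** The squared gradient on $S^4$ is $|\nabla_\perp\psi|^2+(1-r^2)|\partial_r\psi|^2$, where $\nabla_\perp$ is the angular part of $\nabla$. A tangent field obeys $|w_r|\lesssim(1-r)\|w\|_{C^1}$. Hence

$$
\|D_w\psi\|\lesssim\|w\|_{C^1}\|\psi\|_1 .
\tag{9}
$$

A general derivative would cost two degrees. The same anisotropy appears in the theory of MHD at a conducting wall (Yanagisawa & Matsumura 1991).

**Lemma 1.** *Let $T_f$ be multiplication by $f$ (case $d=0$), or $D_f$ with $f$ solenoidal (case $d=1$). If $\varphi$ has Lipschitz constant $L$ and $\sigma\ge1$, then*

$$
\|[\varphi(\Lambda),T_f]\psi\|\lesssim L\|f\|_{5+2d}\|\psi\|_d ,
\tag{10}
$$

$$
\|[\Lambda^\sigma,T_f]\psi\|\lesssim\|f\|_{5+2d}\|\psi\|_{\sigma-1+d}+\|f\|_\sigma\|\psi\|_{4+2d}.
\tag{11}
$$

*Proof.* Test against a function $h$, and put $t_{ijk}=\langle h_i,T_{f_j}\psi_k\rangle$. By orthogonality, $t_{ijk}=0$ if one index exceeds the sum of the other two. For $d=1$ this uses the fact that $f_j$ is solenoidal, so that $D_{f_j}$ is skew.

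Bounding either $f_j$ or $\psi_k$ in the supremum norm, and using (9), we find

$$
|t_{ijk}|\lesssim\min\big\{(j+1)^{3/2+2d}(k+1)^d,\ (k+1)^{3/2+2d}\big\}\,\|h_i\|\,\|f_j\|\,\|\psi_k\| .
$$

The commutator in (10) multiplies $t_{ijk}$ by a factor of size at most $Lj$. Use the first bound, and apply Cauchy–Schwarz on each of the $2j+1$ diagonals $|i-k|\le j$. What remains is $\sum_j(j+1)^{7/2+2d}\|f_j\|\lesssim\|f\|_{5+2d}$.

For (11), the terms with $2j\le k$ carry a factor $O(j(k+1)^{\sigma-1})$ and are summed in the same way. The other terms carry a factor $O((j+1)^\sigma)$. For these, use the second bound and the diagonals $|i-j|\le k$. What remains is $\sum_k(k+1)^{5/2+2d}\|\psi_k\|\lesssim\|\psi\|_{4+2d}$. ∎

Combining (9) and (11) gives the product estimates

$$
\|f\psi\|_\sigma\lesssim\|f\|_5\|\psi\|_\sigma+\|f\|_\sigma\|\psi\|_4,\qquad
\|D_w\psi\|_{\sigma-1}\lesssim\|w\|_7\|\psi\|_\sigma+\|w\|_\sigma\|\psi\|_6 .
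\tag{12}
$$

We shall use two piecewise linear functions of $\Lambda$. The cutoff $\chi^+$ equals $1$ up to degree $N$ and vanishes above $M$. The cutoff $\chi^-$ equals $1$ up to degree $N/2$ and vanishes above $N$. Both have Lipschitz constant $O(1/N)$. They enter only the proofs.

Let $K\in X^5$ be a uniformly positive definite matrix field, and let $R$ be solenoidal. Pairing $K\chi^\pm R=\chi^\pm KR-[\chi^\pm,K]R$ with $\chi^\pm R$ and using (10) gives

$$
\|\chi^\pm R\|\lesssim\|\chi^\pm\mathbb PKR\|+N^{-1}\|R\| .
\tag{13}
$$

### 5.2 The algorithm as a perturbed symmetric system

For a trial time derivative $W=(\dot v,\dot B)$, define the residuals

$$
R=\dot B+[v',B],\qquad R_m=\mu\dot v+c\dot B+D_{v'}m+D_B\ell_B-\ell_x+\Omega(v)\,e_z\times m .
$$

Integrate by parts, and use (4) and $\int D_w(\ell(x,v(x),B(x)))=0$. This shows that $\langle R_m,w\rangle$ is the left side minus the right side of the first equation in (5). The chain rule then gives

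$$
(R_m-cR,\ aR)=AW+\mathcal DU-Z,\qquad \mathcal D=AD_{v'}+GD_B,
\tag{14}
$$

$$
A=\begin{pmatrix}\mu&0\\0&a\end{pmatrix},\qquad G=\begin{pmatrix}c+c^T&-a\\-a&0\end{pmatrix},
$$

where $Z$ is a smooth function of $x$, $U$ and $\Omega(v)$.

The field $R=\dot B+\operatorname{curl}(B\times v')$ is solenoidal, because $B\times v'$ is normal at the surface. So $\mathbb PaR=0$ forces $R=0$, and (5) is equivalent to

$$
\mathbb P(A\partial_tU+\mathcal DU-Z)=0 .
\tag{15}
$$

Define $F(U)\in\mathcal V$ by $\Pi(AF+\mathcal DU-Z)=0$. This symmetric Galerkin scheme differs from (6) by the quadrature and by the term $cR$. Define also an operator $S(U)$ on $\mathcal V$ by

$$
\langle AS\,Y_1,Y_2\rangle=\tfrac12\big(\langle Y_1,\mathcal DY_2\rangle-\langle\mathcal DY_1,Y_2\rangle\big).
$$

It is skew for the product $\langle A\cdot,\cdot\rangle$.

Fix a number $K_0$ and a compact set $\mathcal K$ of admissible values $(x,v,B)$. Call a solenoidal $U$ *regular* if $\|U\|_7\le K_0$ and its graph lies in $\mathcal K$. Outside a neighbourhood of $\mathcal K$, we cut off the coefficient functions smoothly. Implicit constants may now depend on $K_0$, $\mathcal K$, $s$ and $\kappa$, but never on $N$. The symbol $O(\cdot)$ refers to the $L^2$ norm.

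**Lemma 2.** *Let $s\ge7$, let $U,\tilde U\in\mathcal V$ be regular, and put $\eta=N^{-s}(1+\|U\|_s)$. Then:*

- *(a) $\|F(U)\|_{s-1}\lesssim1+\|U\|_s$. In particular, $\|F(U)\|_6\lesssim1$.*
- *(b) $\Lambda^sF(U)=S(U)\Lambda^sU+O(1+\|U\|_s)$.*
- *(c) $F(U)-F(\tilde U)=S(U)(U-\tilde U)+O(\|U-\tilde U\|)$.*
- *(d) $\|S(U)\|\lesssim N$ and $\|S(U)-S(\tilde U)\|\lesssim N\|U-\tilde U\|_5$.*
- *(e) $\|F_Q(U)-F(U)\|\lesssim\eta$. Hence (a) and (b) also hold for $F_Q$.*

*Proof.* (a) Suppose that $W\in\mathcal V$ and $\Pi AW=\Pi h$. Then $\|W\|\lesssim\|h\|$. Since $\Lambda$ commutes with $\Pi$, (11) gives

$$
\|W\|_\sigma\lesssim\|h\|_\sigma+\|W\|_{\sigma-1}+\|A\|_\sigma\|W\|_4 .
$$

Absorb $\|W\|_{\sigma-1}$ by interpolation, first for $\sigma=5$ and then for general $\sigma$. This yields

$$
\|W\|_\sigma\lesssim\|h\|_\sigma+\|A\|_\sigma\|h\|_5\qquad(\sigma\ge5).
\tag{16}
$$

Now take $h=Z-\mathcal DU$, and use (12) and the Moser estimate.

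(b) Applying $\Lambda^s$ to the definition of $F$ gives

$$
\Pi(A\Lambda^sF+\mathcal D\Lambda^sU)=\Pi\big(\Lambda^sZ-[\Lambda^s,A]F-[\Lambda^s,\mathcal D]U\big).
$$

The right side is $O(1+\|U\|_s)$ by (11), (12) and (a). The symmetric part of $\mathcal D$ is multiplication by $-\frac12(D_{v'}A+D_BG)$, which is bounded. This proves (b).

(c) Subtract the two defining equations. The differences of the coefficients are $O(\|U-\tilde U\|)$. They multiply $F(\tilde U)$ and $\nabla\tilde U$, which are bounded pointwise by (a) and (8).

(d) This follows from (8), (9) and the inequality $\|Y\|_1\lesssim N\|Y\|$ on $\mathcal V$.

(e) *Quadrature.* We first show that each smooth coefficient $\Phi(\cdot,U)$ is close to a polynomial $q$ of degree at most $2M-N$:

$$
\|\Phi(\cdot,U)-q\|_\infty\lesssim N^{-2}\eta .
\tag{17}
$$

Put $U^{(j)}=P_{2^j}U$, $U^{(-1)}=0$ and $\Delta_j=U^{(j)}-U^{(j-1)}$. Then

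$$
\Phi(\cdot,U)=\Phi(\cdot,0)+\sum_{2^j<2M}\Gamma_j\Delta_j,\qquad \Gamma_j=\int_0^1\Phi_U(\cdot,U^{(j-1)}+\lambda\Delta_j)\,d\lambda .
$$

Here $\|\Delta_j\|_\infty\lesssim2^{-4j}$ by (8), and $\|\Gamma_j\|_{s+6}\lesssim1+2^{6j}\|U\|_s$ by the Moser estimate. Define $q$ by truncating $\Phi(\cdot,0)$ and each $\Gamma_j$ at degree $M-N$. By (8), the error is at most a constant times

$$
N^{-s-4}\sum_{2^j<2M}2^{-4j}\big(1+2^{6j}\|U\|_s\big)\lesssim N^{-2}\eta ,
$$

which proves (17).

Every integrand in (6) is a sum of terms $\Phi q_1q_2$, with polynomials satisfying $\deg q_i\le2M$ and $\deg q_1q_2\le2M+N$. The rule $Q$ is exact for $qq_1q_2$ and for $q_i^2$. Its error on such a term is therefore $\lesssim N^{-2}\eta\|q_1\|\|q_2\|$.

Let $W=F_Q(U)$. From (6) and (9) we get the crude bound $\|W\|\lesssim N$. Replacing $Q$ by the integral in (6) thus leaves

$$
\|\Pi_NR_m\|+\|\Pi_MaR\|\lesssim\eta .
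\tag{18}
$$

*The non-symmetric term.* By (12), $(1-\Pi_M)R=(1-P_M)[v',B]=O(N\eta)$. Splitting the second factor of $\langle aR,R\rangle$ with $\Pi_M$, and using (18), gives $\|R\|\lesssim N\eta$.

This is too large by a factor $N$, and the gap between $N$ and $M$ recovers that factor. By (13) and (18), $\|\chi^+R\|\lesssim\eta$. By (10),

$$
\|\Pi_NcR\|\le\|\chi^+cR\|\lesssim\|\chi^+R\|+N^{-1}\|R\|\lesssim\eta .
$$

With (14) and (18), this shows that $\Pi A(W-F)=O(\eta)$, which is (e). The last assertion follows from $\|Y\|_\sigma\lesssim N^\sigma\|Y\|$ on $\mathcal V$. ∎

### 5.3 Existence and the optimal rate

**Lemma 3.** *Let $s\ge7$. Let $U$ and $\tilde U$ be regular on $[0,T]$ and bounded in $X^s$, with time derivatives bounded in $X^{s-1}$. Suppose that each satisfies $\Pi_N(A\partial_tU+\mathcal DU-Z)=O(N^{-s})$. Then*

$$
\sup_{[0,T]}\|U-\tilde U\|\lesssim\|U(0)-\tilde U(0)\|+N^{-s},
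$$

*with a constant that also depends on $T$ and on these bounds.*

*Proof.* Put $e=U-\tilde U$ and $\delta=\|e\|+N^{-s}$. Subtracting the equations, as in Lemma 2(c), gives

$$
\Pi_N(A\partial_te+\mathcal De)=O(\delta).
$$

Splitting $e$ at degree $N$ gives $\|e\|_1\lesssim N\delta$. Pair the equation with $P_N\partial_te$, and use $\|(1-P_N)\partial_te\|\lesssim N^{1-s}$. This gives $\|\partial_te\|\lesssim N\delta$.

Now apply $\chi^-$. By (10), the commutators are $O(N^{-1}(\|\partial_te\|+\|e\|_1))=O(\delta)$. Hence

$$
\mathbb P(A\partial_t\chi^-e+\mathcal D\chi^-e)=O(\delta),\qquad
\frac d{dt}\langle A\chi^-e,\chi^-e\rangle\lesssim\delta\,\|\chi^-e\| .
$$

The $X^s$ bounds give $\delta\lesssim\|\chi^-e\|+N^{-s}$, and Gronwall's inequality completes the proof. ∎

**Theorem 2.** *Let $s\ge8$, and let $U_0\in X^s$ be solenoidal and admissible on $\mathbb B$. Then (5) has a unique maximal solution $U$ on an interval $[0,T_*)$, with $U$ locally bounded in $X^s$ and $\partial_tU$ locally bounded in $X^{s-1}$. If $T_*<\infty$, then $\|U\|_7$ is unbounded or $\inf\alpha=0$ on this interval.*

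*Let $U_N$ solve (6) with $U_N(0)=\Pi U_0$. For every $T<T_*$ and all large $N$,*

$$
\sup_{[0,T]}\|U-U_N\|_\sigma\le CN^{\sigma-s}\quad(0\le\sigma\le s),\qquad \sup_{[0,T]}|\theta-\theta_N|\le CN^{-s}.
\tag{19}
$$

*Proof.* While $U_N$ is regular, Lemma 2 gives $\|\partial_tU_N\|_\infty\lesssim1$. Put $y_\sigma=\langle A\Lambda^\sigma U_N,\Lambda^\sigma U_N\rangle$. Since $S$ is skew, parts (b) and (e) give

$$
\dot y_\sigma\lesssim1+y_\sigma\qquad(\sigma=7,s).
\tag{20}
$$

Choose $\mathcal K$ to be a neighbourhood of the graph of $U_0$, and then take $K_0$ large. The case $\sigma=7$ shows that $U_N$ stays regular, for large $N$, up to a time $T_0>0$. This time depends only on a bound for $\|U_0\|_7$ and a lower bound for $\alpha$. The case $\sigma=s$ bounds $U_N$ in $X^s$ on the same interval.

Lemma 3 applies to any two resolutions $N\le N'$, so $(U_N)$ is a Cauchy sequence in $C([0,T_0];L^2)$. By interpolation it converges in $X^{s-1}$, hence in $C^1(\mathbb B)$. The time derivatives converge weakly, and the limit solves (15). Lemma 3 with $N\to\infty$ gives uniqueness. The dependence of $T_0$ on the data gives the continuation criterion.

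Now fix $T<T_*$. Choose $K_0$ and $\mathcal K$ so that $U$ is regular on $[0,T]$ with a margin. As long as $U_N$ is regular, (20) bounds it in $X^s$ uniformly in $N$. Lemma 3 and interpolation then give (19) on that interval. In particular, $\|U-U_N\|_7\lesssim N^{7-s}\to0$. So for large $N$ the margin is never used up, and the estimate holds up to $T$. The bound on $\theta$ follows by integrating $\Omega(v-v_N)$. ∎

No method with values in $\mathcal V$ can have a better rate for all $X^s$ data, since $N^{-s}$ is the order of the best approximation on the unit ball of $X^s$. The time $T_*$ does not depend on $s$, so for smooth data the error decays faster than every power of $N$. By the bound on $\theta$, the $L^2$ estimate also holds in the original frame.

### 5.4 Time discretisation

**Theorem 3.** *In Theorem 2, let $s\ge11$. Advance (6) from $U^0=\Pi U_0$ by the classical fourth-order Runge–Kutta method with step $\tau$. There is $c_0>0$, depending on the solution on $[0,T]$ but not on $N$, such that for large $N$ and $\tau\le c_0/N$,*

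$$
\max_{k\tau\le T}\|U(k\tau)-U^k\|\le C(\tau^4+N^{-s}).
\tag{21}
$$

*Proof.* Assume inductively that $U^0,\dots,U^k$ lie within a small fixed $X^7$ distance of the exact solution. By Lemma 2, $\|F_Q(Y)\|_\sigma\lesssim N(1+\|Y\|_\sigma)$ for $\sigma=7,s$, and $\|F_Q(Y)\|_6\lesssim1$. For small $c_0$, the stages $Y_i$ and $U^{k+1}$ are therefore regular, and

$$
\|Y_i\|_s\lesssim1+\|U^k\|_s,\qquad \|Y_i-U^k\|_6\lesssim\tau .
$$

Put $S=S(U^k)$. By Lemma 2(d), $\|S(Y_i)-S\|\lesssim1$. We may also arrange that $\tau S$ has norm at most $2\sqrt2$ for the product $\langle A(U^k)\cdot,\cdot\rangle$.

The stability polynomial $p(z)=\sum_{j\le4}z^j/j!$ obeys $|p(iy)|^2=1-y^6/72+y^8/576$, which is at most $1$ for $y^2\le8$. So $p(\tau S)$ is a contraction for that product. The associated norm changes by a factor $1+O(\tau)$ from one step to the next.

Inserting Lemma 2(b) in each stage gives

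$$
\Lambda^sU^{k+1}=p(\tau S)\Lambda^sU^k+O\big(\tau(1+\|U^k\|_s)\big).
\tag{22}
$$

Thus $\|U^k\|_s$ is bounded independently of $N$.

Let $\tilde U$ solve $\partial_t\tilde U=F(\tilde U)$ with $\tilde U(0)=U^0$. The proof of Theorem 2 applies to it, so it satisfies (19). Let $\Psi$ be the Runge–Kutta step for $F$, and put $e^k=U^k-\tilde U(k\tau)$. Parts (c) and (e) of Lemma 2, applied to each stage, give

$$
U^{k+1}-\Psi\tilde U(k\tau)=p(\tau S)e^k+O\big(\tau(\|e^k\|+N^{-s})\big).
\tag{23}
$$

It remains to bound the local error. By (12), (16) and the Moser estimate, $F$ is smooth as a map from $X^\sigma$ to $X^{\sigma-1}$ for $\sigma\ge7$. On bounded sets of regular states, its derivatives are bounded uniformly in $N$. Each stage and each time derivative loses one unit of regularity, and $s-4\ge7$. Hence the step and the flow of $F$ both have fifth derivatives in $\tau$ that are bounded in $L^2$ uniformly in $N$. Their Taylor expansions agree to fourth order, so the local error is $O(\tau^5)$.

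Summing (23) proves (21) at step $k+1$. Interpolation with the $X^s$ bound shows that the $X^7$ error tends to zero, which closes the induction. ∎

### 5.5 Exact invariants after time stepping

The time step does not conserve the invariants exactly, and (6) conserves the helicities only approximately. Both defects can be removed by the standard projection method (Hairer et al. 2006; see Farrell et al. 2026 for a related treatment of helicity). We show that this costs no accuracy.

Let

$$
I=\big(E_Q,\ J_Q,\ Q(m\cdot B),\ \langle\mathcal CB,B\rangle\big).
$$

Let $\gamma_1,\dots,\gamma_4$ be the solenoidal $L^2$ gradients of the four continuous invariants. Replace the result $U^*$ of each step by $U^*+\sum_i\lambda_i\nabla I_i(U^*)$, with gradients taken in $\mathcal V$. Choose $\lambda$ so that $I$ recovers its initial value.

**Corollary.** *In Theorem 3, suppose that the $\gamma_i(U(t))$ are linearly independent for every $t\in[0,T]$. For large $N$, the equations for $\lambda$ have a unique solution near zero at every step. The resulting scheme conserves energy, angular momentum, cross helicity and magnetic helicity exactly, and it satisfies (21).*

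*Proof.* A solenoidal polynomial field has a vector potential of one degree more. Being symmetric, $\mathcal C$ therefore shifts degrees by at most one, and it is bounded on $X^s$. With the Moser estimate, this gives $\|\gamma_i\|_s\lesssim1+\|U\|_s$. By (17), $\nabla I_i=\Pi\gamma_i+O(\eta)$.

Let $U\in\mathcal V$ be regular and bounded in $X^s$, and let $F_\infty$ be the time derivative defined by (15). It is the limit of the Galerkin fields $F$ as the resolution increases, so it obeys Lemma 2(a). By Sect. 2, $\langle\gamma_i,F_\infty\rangle=0$.

The difference $R_*=F-F_\infty$ satisfies $\Pi AR_*=0$. Hence $\|R_*\|\lesssim\|(1-\Pi)F_\infty\|\lesssim N^{1-s}$, and (13) gives $\|\chi^-R_*\|\lesssim N^{-s}$. Since $\|(1-\chi^-)\gamma_i\|\lesssim N^{-1}$, we obtain $\langle\gamma_i,F\rangle=O(N^{-s})$.

So $I$ drifts at the rate $O(N^{-s})$ along the flow of $F$. Comparing one step with this flow, as in (23), shows that the step changes $I$ by $O(\tau(\tau^4+N^{-s}))$.

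Near the exact solution, the Gram matrix of the $\nabla I_i$ is uniformly invertible. The second derivatives of $I$ with respect to $\lambda$ are uniformly bounded. The inverse function theorem therefore gives $\lambda=O(\tau(\tau^4+N^{-s}))$, and the correction has this size in $X^s$.

The last constant depends on the $X^s$ bound, but the correction is smaller than $\tau$ once $N$ is large. It is thus absorbed in (22), and it adds to (23) only a term of the size already allowed. The induction of Theorem 3 goes through. ∎

## 6 Conclusions

Nonlinear relativistic anelastic MHD can be discretised in a whole star with no artificial dissipation. Compared with BVB, the approximations of slow rotation and conformal flatness are removed, and the divergence error is zero. The semi-discrete scheme conserves energy and angular momentum exactly for all time. Convergence is proved at the best possible rate, including quadrature, with explicit time steps of order $1/N$.

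The results have the following limits.

- The field is confined to the star, the density is positive at the surface, and the matter is barotropic.
- Convergence holds while the exact solution is regular. Beyond that time only Theorem 1 applies.
- Exact conservation of the helicities, and exact conservation after time stepping, require the independence hypothesis of Sect. 5.5.
- We have not estimated the error of the anelastic approximation itself, nor measured the cost of an implementation.
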